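\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\tx}{\mathbf x^*}
\newcommand{\tphi}{\varphi^*}
\newcommand{\orho}{\overline\rho}
\newcommand{\NN}{E_n^{\operatorname{nn}}}
\newcommand{\Vreg}{V_{\operatorname{reg}}}

\begin{document}

\title{A short proof of the quantitative continuum approximation\\ of interacting particle systems in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kimura and van Meurs bounded the distance between the minimisers of a one-dimensional particle energy with singular, convex interactions and the minimiser of its continuum limit. Their proof combines a regularity theory for the continuum minimiser with a renormalisation of the energy. We give a short, self-contained proof which needs neither. The key step is a lower bound on the gaps between the particles, obtained by comparing the force balances of two neighbours. The assumptions are unchanged. For Riesz singularities we obtain the same rate, and for logarithmic singularities the rate improves from $n^{-1}(\log n)^3$ to $n^{-1}\log n$.
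\end{abstract}

\section{Introduction}

We study how well the ground states of $n+1$ repelling particles on the line are described by a particle density. To positions $\bx=(x_0,\dots,x_n)$ in $\Omega:=\{\bx\in\R^{n+1}:x_0<\dots<x_n\}$ we assign the energy
\begin{equation}\label{En}
  E_n(\bx):=\frac1{n^2}\sum_{0\le j<i\le n}V(x_i-x_j)+\frac1n\sum_{i=0}^nU(x_i).
\end{equation}
The interaction potential $V$ and the confining potential $U$ range over the class introduced by Kimura and van Meurs in \cite{KvM21}.

\begin{ass}[$V$ and $U$]\label{ass}
For some $a\in[0,1)$ and some $\Vreg\in C^2(\R)$ we have $V=V_a+\Vreg$, where
\[
  V_0(x):=-\log|x|,\qquad V_a(x):=|x|^{-a}\quad\text{for }0<a<1 .
\]
Furthermore, $V$ is even, convex on $(0,\infty)$, and $V(x)/x\to0$ as $x\to\infty$.

The function $U:\R\to[0,\infty]$ is convex, $\min U=0$, and $U(x)\to\infty$ as $|x|\to\infty$. The set $D(U):=\{U<\infty\}$ is a closed, possibly unbounded interval of positive length, and $U\in C^2(D(U))$.
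\end{ass}

A finite endpoint of $D(U)$ acts as a barrier. The continuum counterpart of $E_n$ is
\begin{equation}\label{E}
  E(\rho):=\frac12\iint_{\R^2}V(x-y)\,d\rho(y)\,d\rho(x)+\int_\R U\,d\rho
\end{equation}
on the set $\cP(\R)$ of probability measures. Here $V(0)=\infty$, and $E(\rho)=\infty$ whenever $\int U\,d\rho=\infty$. To compare the two energies, we turn $\bx\in\Omega$ into a probability density by spreading a mass $1/n$ evenly over each gap:
\begin{equation}\label{phi}
  \varphi:=\frac1n\sum_{i=1}^n\frac{\mathbf 1_{(x_{i-1},x_i)}}{x_i-x_{i-1}} .
\end{equation}

\subsection{Main result}

Distances are measured in the Sobolev norm
\[
  \|\zeta\|_{H^{-s}(\R)}^2:=\int_\R(1+\omega^2)^{-s}|\widehat\zeta(\omega)|^2\,d\omega
\]
with $s=(1-a)/2$. The following is \cite[Thm.\ 1.2]{KvM21}, with a better rate for $a=0$.

\begin{thm}[The quantitative estimate]\label{t}
Let Assumption \ref{ass} hold. Then $E_n$ has a minimiser for each $n\ge1$, and $E$ has exactly one minimiser $\orho$. There is a constant $C>0$ such that, for each $n\geq1$ and each minimiser $\tx$ of $E_n$, the density $\tphi$ given by \eqref{phi} satisfies
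\[
  \|\tphi-\orho\|_{H^{-(1-a)/2}(\R)}^2\le C
  \begin{cases}
    n^{-1+a}&\text{if }0<a<1,\\
    n^{-1}(1+\log n)&\text{if }a=0.
  \end{cases}
\]
\end{thm}

We outline the three steps of the proof. Step 1 collects the direct consequences of minimality. The squared norm is at most a constant times $E(\tphi)-E(\orho)$, the particles stay in a fixed interval, and the potential felt by each particle is bounded.

In Step 2 we split
\begin{equation}\label{T1T2}
  E(\tphi)-E(\orho)=\underbrace{E(\tphi)-E_n(\tx)}_{T_1}+\underbrace{E_n(\tx)-E(\orho)}_{T_2}.
\end{equation}
Drawing the particles independently from $\orho$ gives $T_2\le C/n$. The monotonicity of $V$ gives $T_1\le C\NN(\tx)$, where
\begin{equation}\label{NN}
  \NN(\bx):=\frac1{n^2}\sum_{i=1}^nV(x_i-x_{i-1})
\end{equation}
is the nearest neighbour energy.

Step 3 bounds $\NN(\tx)$. This is the hard part of \cite{KvM21}, and it is here that our argument is new. We prove that
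\begin{equation}\label{gap:intro}
  x^*_{i+1}-x^*_i\ge\frac cn\,(x_i^*-x_0^*)(x_n^*-x_i^*)\qquad\text{for }i=0,\dots,n-1
\end{equation}
by comparing the force balances at the two ends of the gap for which \eqref{gap:intro} is tightest. By \eqref{gap:intro}, $\NN(\tx)$ is controlled by the potentials felt by the two outermost particles, and these were bounded in Step 1.

\subsection{Remarks on Theorem \ref{t}}

\paragraph{What the proof avoids}
The proof in \cite{KvM21} first truncates $V$ in order to apply the regularity theory of \cite{KvM20}, which rests on singular integral equations. That theory describes the support of $\orho$ and bounds the blow-up of its density. These results are then used to estimate the energy of the quantiles of $\orho$, and to bound $E_n$ from below by means of a renormalised norm and a family of localised minimisation problems. None of this is needed below. All we use about $\orho$ is that it minimises $E$, and the only outside tools are the direct method and the theorems of Fubini and Plancherel. On the other hand, the auxiliary bound \cite[Prop.\ 5.1]{KvM21} holds on all of $\Omega$, whereas Step 3 concerns minimisers only.

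\paragraph{The weight in \eqref{gap:intro}}
The density $\orho$ may blow up at a barrier (see \cite[Sec.\ 7]{KvM21}), so the unweighted bound $x_{i+1}^*-x_i^*\ge c/n$ is false in general. Since the weight vanishes at the outermost particles, we never need to know whether they touch a barrier.

\paragraph{The logarithmic case}
For $a=0$ the rate in \cite{KvM21} is $n^{-1}(\log n)^3$, to be read for $n\ge2$. The method of that paper gives a single logarithm when $\orho$ is bounded; see \cite[Rem.\ 5.4]{KvM21} and \cite[Sec.\ 2.2]{vMT22}. Theorem \ref{t} does so without this restriction.

\subsection{Position in the literature}

\paragraph{Convergence rates}
To our knowledge, \cite{KvM21} contains the only earlier proof of the estimate under Assumption \ref{ass}. Its renormalisation is inspired by the work of Petrache and Serfaty \cite{PS17} on Riesz gases. Van Meurs and Tanaka \cite{vMT22} follow the same steps for $n$-dependent potentials. From \cite{KvM21} we keep the reduction to an energy difference and then to $\NN(\tx)$. In particular, Lemma \ref{l:T1} is the upper bound in \cite[Lem.\ 4.5]{KvM21} with a shorter proof, and Lemma \ref{l:pot} moves a single particle as in \cite[Prop.\ 3.2]{KvM21}.

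\paragraph{Classical ingredients}
Lemma \ref{l:coer} takes the place of the norm equivalence in \cite[Prop.\ 3.3]{KvM20}. Its proof uses the decomposition of a convex kernel into tent functions which is associated with P\'olya's criterion \cite{Pol49}; see also \cite{HS02}. The averaging in Lemma \ref{l:T2} is the standard way to compare Fekete points with the equilibrium measure; see, e.g., \cite[Chap.\ III]{ST97}.

\paragraph{Gaps between particles}
Separation estimates for minimal Riesz energy points are commonly derived from bounds on the equilibrium measure, as in \cite{HRSV19,PS17}. The argument closest to Step 3 is instead that of Georgakopoulos and Kolountzakis \cite[Thm.\ 1]{GK17}. They compare the forces at the two ends of an extremal gap to show that a bi-infinite equilibrium with such a gap is equally spaced; see \cite{Fer26} for its reading as a maximum principle. We add a weight to this comparison and make it quantitative, so that it applies to finitely many particles in the presence of an external field and barriers.

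\paragraph{Organisation of the paper}
Section \ref{s:not} fixes the notation. Sections \ref{s:1}, \ref{s:2} and \ref{s:3} carry out Steps 1, 2 and 3, and Section \ref{s:pf} deduces Theorem \ref{t}.

\section{Notation}\label{s:not}

\begin{center}
\begin{tabular}{lll}
$[t]_+$ & $\max\{t,0\}$ & \\
$\mathbf 1_A$ & indicator function of the set $A$ & \\
$\widehat\nu$ & Fourier transform; $\widehat\nu(\omega)=\int e^{-i\omega x}\,d\nu(x)$ & \\
$\NN$ & nearest neighbour energy & \eqref{NN}\\
$K$ & energy of a pair of particles & \eqref{K}\\
$\ell_i$ & length of the $i$-th gap; $\ell_i=x_i-x_{i-1}$ & \\
$S$ & bound on the positions in a minimiser & Lem.\ \ref{l:pot}\\
$w$ & size of the singularity of $V$ & \eqref{w}
\end{tabular}
\end{center}

Positive constants $c,c',C,C'$ depend only on $V$ and $U$, and their values may differ between occurrences. A sum over $j\ne i$ runs over $\{0,\dots,n\}\setminus\{i\}$.

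\section{First properties of the minimisers}\label{s:1}

Since $V$ is convex on $(0,\infty)$ and $V(x)/x\to0$, the derivative $V'(x)$ increases to $0$ as $x\to\infty$. Hence $V$ is a non-increasing function of $|x|$. In particular, for each interval $I$ of length $\ell$ and each $y\in\R$,
\begin{equation}\label{avg}
  \frac1\ell\int_IV(x-y)\,dx\le\frac1\ell\int_{-\ell/2}^{\ell/2}V(x)\,dx=2\int_0^{1/2}V(t\ell)\,dt<\infty .
\end{equation}
Since $U$ is convex and tends to infinity, $U(x)\ge c|x|-C$.

\paragraph{Existence}
The function
\begin{equation}\label{K}
  K(x,y):=V(x-y)+U(x)+U(y)
\end{equation}
is lower semi-continuous and infinite on the diagonal. As $V$ is sublinear, $K(x,y)\ge c(|x|+|y|)-C$. Each particle belongs to $n$ pairs, and therefore
\begin{equation}\label{EK}
  E_n(\bx)=\frac1{n^2}\sum_{0\le j<i\le n}K(x_i,x_j),\qquad E(\rho)=\frac12\iint_{\R^2}K\,d\rho\,d\rho .
\end{equation}
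We use \eqref{EK} to extend $E_n$ to a symmetric function on $\R^{n+1}$. It has compact sublevel sets, so it attains its minimum, at a point with distinct coordinates. By symmetry, $E_n$ has minimisers in $\Omega$, and they minimise $E_n$ over all of $\R^{n+1}$.

Likewise, $E$ is lower semi-continuous for the narrow topology, and its sublevel sets are tight because the first moment is bounded on them. By \eqref{avg}, $E$ is finite at the uniform distribution on a compact interval in $D(U)$. Hence $E$ attains a finite minimum.

\paragraph{The continuum minimiser}
We show that the excess energy controls the Sobolev norm.

\begin{lem}[Coercivity]\label{l:coer}
If $\orho$ minimises $E$, then
\[
  \|\rho-\orho\|_{H^{-(1-a)/2}(\R)}^2\le C\big(E(\rho)-E(\orho)\big)\qquad\text{for all }\rho\in\cP(\R).
\]
In particular, $\orho$ is the only minimiser.
\end{lem}

\begin{proof}
Integrating $-V'(u)=\int_u^\infty V''(t)\,dt$ from $|r|$ to $1$ gives
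\[
  V(r)=V(1)+\int_0^\infty\big([t-|r|]_+-[t-1]_+\big)V''(t)\,dt\qquad\text{for all }r\in\R .
\]
For fixed $r$ the integrand does not change sign, so its negative part has integral $[V(1)-V(r)]_+\le C|r|$. With $\chi_t:=\mathbf 1_{(0,t)}$ we have $[t-|x-y|]_+=\int\chi_t(z-x)\chi_t(z-y)\,dz$. Thus, by the Fubini--Tonelli theorem, every $\mu\in\cP(\R)$ with finite first moment satisfies
\[
  E(\mu)=\frac{V(1)}2+\frac12\int_0^\infty\big(\|\chi_t*\mu\|_{L^2}^2-[t-1]_+\big)V''(t)\,dt+\int_\R U\,d\mu .
\]
We may assume that $E(\rho)<\infty$. Then $\rho$ and $\orho$ have finite first moments, and for both of them the integrals above converge absolutely. With $\nu:=\rho-\orho$, the parallelogram law in $L^2$ yields
\[
  E(\orho)\le E\Big(\frac{\rho+\orho}2\Big)=\frac{E(\rho)+E(\orho)}2-\frac18\int_0^\infty\|\chi_t*\nu\|_{L^2}^2V''(t)\,dt .
\]
By Plancherel's theorem, this means that
\[
  E(\rho)-E(\orho)\ge\frac1{8\pi}\int_\R\bigg(\int_0^\infty|\widehat{\chi_t}(\omega)|^2V''(t)\,dt\bigg)|\widehat\nu(\omega)|^2\,d\omega .
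\]
We have $V''\ge0$ on $(0,\infty)$. Since $\Vreg\in C^2(\R)$, there is $b\in(0,1]$ such that $V''(t)\ge ct^{-2-a}$ on $(0,b]$. For $t\le\tau:=b(1+\omega^2)^{-1/2}$ we have $|\omega t|\le1$, and so $|\widehat{\chi_t}(\omega)|=|2\sin(\omega t/2)/\omega|\ge t/2$. The inner integral is therefore at least $c\int_0^\tau t^{-a}\,dt=c'(1+\omega^2)^{-(1-a)/2}$.
\end{proof}

\paragraph{The discrete minimisers}
From now on $\tx\in\Omega$ is any minimiser of $E_n$. We drop the asterisk from its coordinates $x_0<\dots<x_n$.

\begin{lem}[Bounded positions and potentials]\label{l:pot}
There are $S,C>0$, depending only on $V$ and $U$, such that for $i=0,\dots,n$
\begin{equation}\label{pot}
  |x_i|\le S\qquad\text{and}\qquad\frac1n\sum_{j\ne i}V(x_i-x_j)\le C .
\end{equation}
\end{lem}

\begin{proof}
Moving the $i$-th particle cannot lower $E_n$, so $x_i$ minimises
\[
  W_i(y):=\frac1n\sum_{j\ne i}V(y-x_j)+U(y)
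\]
over $\R$. Averaging $W_i$ over a fixed compact interval in $D(U)$ and using \eqref{avg}, we get $W_i(x_i)\le C$. As $U\ge0$, the second bound follows. If $i$ is such that $|x_i|$ is largest, then $V(2|x_i|)+U(x_i)\le W_i(x_i)\le C$. Since $V$ is sublinear and $U$ grows at least linearly, this bounds $|x_i|$.
\end{proof}

Adding a constant to $V$ preserves Assumption \ref{ass}, the minimisers of both energies and, up to the value of $C$, the bounds \eqref{pot}. We may therefore assume that
\[
  V\ge1\quad\text{on }[-2S,2S].
\]
Then $cw\le V\le Cw$ on $(0,2S]$, where
\begin{equation}\label{w}
  w(r):=\begin{cases}r^{-a}&\text{if }0<a<1,\\ 1+|\log r|&\text{if }a=0.\end{cases}
\end{equation}
In both cases $r^{-a}\le w(r)$ and $w(tr)\le w(t)w(r)$. Hence
\begin{equation}\label{scal}
  r^{-a}\le CV(r)\quad\text{and}\quad V(tr)\le Cw(t)V(r)\qquad\text{for }0<t\le1,\ 0<r\le2S .
\end{equation}

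\section{Upper bounds on $T_1$ and $T_2$}\label{s:2}

We turn to the two energy differences in \eqref{T1T2}.

\begin{lem}[The bound on $T_1$]\label{l:T1}
$E(\tphi)\le E_n(\tx)+C\NN(\tx)$.
\end{lem}

\begin{proof}
Let $A_{ij}$ be the mean of $V(x-y)$ over $(x_{i-1},x_i)\times(x_{j-1},x_j)$. Then
\[
  E(\tphi)=\frac1{2n^2}\sum_{i,j=1}^nA_{ij}+\frac1n\sum_{i=1}^n\frac1{\ell_i}\int_{x_{i-1}}^{x_i}U(x)\,dx .
\]
By convexity, the mean of $U$ over $(x_{i-1},x_i)$ is at most $\frac12(U(x_{i-1})+U(x_i))$. Hence the second term is at most $\frac1n\sum_{i=0}^nU(x_i)$.

If $i\ge j+2$, then $A_{ij}=A_{ji}\le V(x_{i-1}-x_j)$ by monotonicity. Since $V$ is positive on $[-2S,2S]$, the terms with $|i-j|\ge2$ together contribute at most the interaction part of $E_n(\tx)$.

For each $i$, at most three indices $j$ remain. For these, \eqref{avg} and \eqref{scal} give
\[
  A_{ij}\le2\int_0^{1/2}V(t\ell_i)\,dt\le CV(\ell_i)\int_0^{1/2}w(t)\,dt\le C'V(\ell_i).\qedhere
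\]
\end{proof}

\begin{lem}[The bound on $T_2$]\label{l:T2}
$E_n(\tx)\le(1+\frac1n)E(\orho)$.
\end{lem}

\begin{proof}
Integrate the inequality $E_n(\tx)\le E_n(\mathbf y)$ over $\mathbf y\in\R^{n+1}$ with respect to $\orho^{\otimes(n+1)}$. By \eqref{EK}, each of the $n(n+1)/2$ pairs contributes $2E(\orho)/n^2$.
\end{proof}

\section{Lower bound on the gaps}\label{s:3}

We now prove \eqref{gap:intro}, and then use it to bound $\NN(\tx)$.

\begin{prop}[Lower bound on the gaps]\label{p:gap}
Let $\xi(y):=(y-x_0)(x_n-y)$. Then
\[
  x_{i+1}-x_i\ge\frac cn\,\xi(x_i)\qquad\text{for }i=0,\dots,n-1 .
\]
\end{prop}

\begin{proof}
\emph{The force balance.}
The force $F(r):=-V_a'(r)$ is a positive multiple of $r|r|^{-2-a}$. It is decreasing on $(-\infty,0)$ and on $(0,\infty)$. For $1\le i\le n-1$ the point $x_i$ lies in the interior of $D(U)$, so $\partial E_n/\partial x_i$ vanishes at $\tx$. Since $\Vreg'(0)=0$ by evenness, this reads
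\begin{equation}\label{EL}
  \frac1n\sum_{j\ne i}F(x_i-x_j)=g(x_i),\qquad\text{where}\quad g(y):=U'(y)+\frac1n\sum_{j=0}^n\Vreg'(y-x_j).
\end{equation}
The interval $[x_0,x_n]$ lies in the compact set $D(U)\cap[-S,S]$, and thus $|g|+|g'|\le C$ on it.

\smallskip
\emph{The tightest gap.}
Let $\lambda$ be the largest number in $[0,\frac1{4S}]$ for which the points $y_j:=x_j+\lambda\xi(x_j)$ satisfy
\[
  y_j\le x_{j+1}\qquad\text{for }j=0,\dots,n-1 .
\]
We have to show that $\lambda\ge c/n$, so we may assume that $\lambda<\frac1{4S}$. Then $y_k=x_{k+1}$ for some $k\le n-1$. Since $\xi$ is quadratic, we have for $j=0,\dots,n$
\begin{equation}\label{theta}
  y_k-y_j=\theta_j(x_k-x_j),\qquad\text{where}\quad\theta_j:=1+\lambda(x_0+x_n-x_k-x_j).
\end{equation}
Here $|\theta_j-1|\le\lambda(x_n-x_0)\le2S\lambda\le\frac12$. In particular $x_{k+1}=y_k<y_n=x_n$, and $k\ne0$ because $y_0=x_0$. Hence \eqref{EL} holds both for $i=k$ and for $i=k+1$.

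\smallskip
\emph{Comparison of the two force balances.}
For $j\in\{0,\dots,n-1\}\setminus\{k\}$ we have $x_{k+1}-x_{j+1}\le y_k-y_j$, and both sides have the sign of $k-j$. Therefore
\[
  F(x_{k+1}-x_{j+1})\ge F(y_k-y_j).
\]
This pairing leaves out $F(x_{k+1}-x_0)\ge F(2S)$ on the left and $F(y_k-y_n)<0$ on the right. Summing over $j$, and using \eqref{EL} for $i=k+1$ together with \eqref{theta}, we obtain
\begin{equation}\label{comp}
  g(x_{k+1})-\frac{F(2S)}n\ge\frac1n\sum_{j\ne k}F(y_k-y_j)=\frac1n\sum_{j\ne k}\theta_j^{-1-a}F(x_k-x_j).
\end{equation}
The function $\theta\mapsto\theta^{-1-a}$ is Lipschitz on $[\frac12,\frac32]$, and $\theta_j-\theta_k=\lambda(x_k-x_j)$. We replace $\theta_j$ by $\theta_k$ and use \eqref{EL} for $i=k$ to bound the right-hand side of \eqref{comp} from below by
\[
  \theta_k^{-1-a}g(x_k)-\frac{C\lambda}n\sum_{j\ne k}|x_k-x_j|^{-a}\ge g(x_k)-C'\lambda .
\]
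In the last step we used $|\theta_k-1|\le2S\lambda$ and $|g|\le C$ for the first term, and \eqref{scal} and \eqref{pot} for the sum. Since $x_{k+1}-x_k=\lambda\xi(x_k)\le S^2\lambda$ and $|g'|\le C$, we conclude that
\[
  \frac{F(2S)}n\le g(x_{k+1})-g(x_k)+C'\lambda\le C\lambda .\qedhere
\]
\end{proof}

\begin{lem}[The bound on $\NN(\tx)$]\label{l:NN}
$\NN(\tx)\le\frac Cn\,w(\frac1n)$.
\end{lem}

\begin{proof}
By monotonicity and \eqref{pot} for $i=0$ we have $V(x_n-x_0)\le C$, and thus $x_n-x_0\ge c$. For $1\le i\le n-1$ let $d_i:=\min\{x_i-x_0,\,x_n-x_i\}$. Since $\xi(x_i)\ge\frac12(x_n-x_0)d_i$, Proposition \ref{p:gap} gives $\ell_{i+1}\ge cd_i/n$, where we may take $c\le1$. By \eqref{scal},
\[
  V(\ell_{i+1})\le Cw\big(\tfrac cn\big)V(d_i)\le C'w\big(\tfrac1n\big)\big(V(x_i-x_0)+V(x_n-x_i)\big).
\]
The remaining gap satisfies $V(\ell_1)=V(x_1-x_0)$, and $w(\frac1n)\ge1$. Hence, by \eqref{pot} for the particles $x_0$ and $x_n$,
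\[
  \sum_{i=1}^nV(\ell_i)\le Cw\big(\tfrac1n\big)\bigg(\sum_{j\ne0}V(x_0-x_j)+\sum_{j\ne n}V(x_n-x_j)\bigg)\le C'n\,w\big(\tfrac1n\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t}}\label{s:pf}

Section \ref{s:1} shows that $E_n$ and $E$ have minimisers and that $\orho$ is unique. Applying Lemma \ref{l:coer} with $\rho=\tphi$, then Lemmas \ref{l:T1} and \ref{l:T2}, and finally Lemma \ref{l:NN}, we find
\[
  \|\tphi-\orho\|_{H^{-(1-a)/2}(\R)}^2\le C(T_1+T_2)\le C\Big(\NN(\tx)+\frac1n\Big)\le\frac Cn\,w\Big(\frac1n\Big).
\]
By \eqref{w}, $w(\frac1n)$ equals $n^a$ if $0<a<1$ and $1+\log n$ if $a=0$. \qed

\end{document}
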